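\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{hypo}{Working Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\W}{\mathcal W}
\newcommand{\Lc}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Edit Robustness of Watermarks for Large Language Models:\\ Pivot, Entropy Threshold and Optimal Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Text from a large language model (LLM) is often edited before anyone checks it for a watermark. We determine how much entropy an unbiased watermark needs in order to survive $\eps n$ worst-case insertions, deletions and substitutions in $n$ tokens. Let $v(\eps)$ be the exponential growth rate of the largest set of texts that this many edits can turn into one string. If the entropy per token is below $v(\eps)$, no unbiased watermark survives on every model. If it is above $v(\eps)$, we give a watermark that does, with $n+o(n)$ model calls and a detector that does not know the model. With $O(n)$ calls, the editor may even know the key. We then consider generators that emit one token per model call and never look ahead. For these, we show that the Gumbel-max decoder with a new way of addressing the key survives whenever the entropy exceeds $2v(\eps)$. At a small entropy rate $h$, the critical edit rate is asymptotic to $h/\log(1/h)$, and half of it is attained without lookahead. Both detectors are built from pivotal statistics and run in polynomial time for a fixed vocabulary.
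\end{abstract}

\section{Introduction}

A watermark couples the output of an LLM to a secret key, so that a verifier who holds the key can recognize the output later \cite{aaronson,kgw}. It is \emph{unbiased} if the text, averaged over the key, has exactly the law prescribed by the model. The verifier usually knows neither the prompt nor the model's probabilities, and the text may have been altered. Three features make this last difficulty serious.
\begin{enumerate}
\item[] \textit{Targeted edits.} An editor who knows the model can change exactly those tokens that carry the signal.
\item[] \textit{Loss of alignment.} After an insertion or a deletion, the verifier no longer knows which part of the key produced which token.
\item[] \textit{Low entropy.} Most tokens may be nearly determined. They carry no signal, and the verifier cannot tell which ones they are.
\end{enumerate}

Let $\W$ be a vocabulary of $q$ tokens. A model assigns a next-token prediction (NTP) distribution $P_t=P(\cdot\mid x_{<t})$ to each prefix. A text $x\in\W^n$ has probability $P(x)=\prod_tP_t(x_t)$ and \emph{surprisal}, or empirical entropy, $S(x)=-\log P(x)$. We ask how many edits a watermark can tolerate on all texts with $S(x)\ge hn$.

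\paragraph*{A baby attack} Take $\W=\{0,1\}$ and independent tokens that equal $1$ with probability $\Delta<1/2$. With slightly more than $\Delta n$ deletions, the editor can almost always reduce the text to a run of zeros of a length fixed in advance. This string does not depend on the key, so the watermark is gone. We will show that collapsing the model's output to one string in this way is what determines the threshold.

\paragraph*{Gumbel-max watermark \cite{aaronson}} Given fresh independent standard exponential variables $E_w$, the token $\arg\min_wE_w/P_t(w)$ has law $P_t$. Its variable $E_w$ tends to be small. Li, Ruan, Wang, Long and Su \cite{li} based a theory of detection on the fact that this variable is a \emph{pivot}: for human text, its law does not depend on the unknown NTP distributions. They assess a score function by its worst case over a class of NTP distributions, and they identify the least-favorable member of the class. Their text is unedited.

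A natural response to edits is to try every alignment and take a union bound. This costs about $\eps\log(1/\eps)$ nats per token. Suppose, however, that a fraction of order $h$ of the tokens are fair coins and the others are determined. A watermark that treats tokens one at a time then needs order $h^{-2}$ tokens even without edits \cite{lattimore}, so it supplies only about $h^2$ nats per token. The union bound therefore stalls near $\eps=h^2$, while the baby attack needs $\eps\approx h/\log(1/h)$.

\subsection{This Paper}

We close this gap by carrying the pivot and worst-case approach of \cite{li} over to edited text.
\begin{enumerate}
\item[] \textbf{A framework for edited text.} The detector scores the pivots of all plausible originals of the text it receives. Section~\ref{sec:frame} sets this up and identifies the least-favorable model, which shows that entropy $v(\eps)$ per token is necessary.
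\item[] \textbf{Application to watermarks with lookahead.} Section~\ref{sec:look} shows that any entropy above $v(\eps)$ is sufficient, at a vanishing relative cost in model calls. This gives the exact threshold for every vocabulary and every combination of the three edit operations.
\item[] \textbf{Application to one-pass watermarks.} Section~\ref{sec:one} shows that entropy above $2v(\eps)$ is sufficient with no lookahead at all. The detector does not search for an alignment. It uses a single linear statistic, whose weights form supermartingales under every model. We do not know whether the factor $2$ is necessary.
\end{enumerate}

\subsection{Related Work}

The closest work is that of Kuditipudi, Thickstun, Hashimoto and Liang \cite{kthl}. They prove robustness of unbiased watermarks to substitutions, and study insertions and deletions experimentally. The conditional mean \eqref{eq:mean} below underlies their analysis. Together with Fano's inequality it already gives the threshold for substitutions alone, and we claim no novelty in that case. Huang et al.~\cite{huang} express the best robust watermark for a known model as a linear program. Francati et al.~\cite{francati} identify $1-1/q$ as the limiting rate of symbol corruption, which corresponds to full entropy in our setting. The watermark of \cite{zhao} provably tolerates edits but is biased, and \cite{lirobust} treats edits through a random mixture model.

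A cryptographic line of work asks for undetectability across many texts \cite{cgz,cg}. Golowich and Moitra \cite{gm} tolerate a constant rate of adversarial edits when the vocabulary grows with the security parameter and the entropy is proportional to $\log q$. Christ et al.~\cite{cggmw} construct binary codes that resist worst-case edits under a new hardness conjecture. Mazor, Morgan and Pass \cite{mmp} treat low entropy under random substitutions and deletions. Undetectability is stronger than unbiasedness, and our schemes do not provide it. To our knowledge, no earlier result determines the entropy needed against worst-case insertions and deletions, even up to a constant factor at low entropy.

Several of our tools are borrowed. Seeding a watermark with a stretch of high surprisal is due to \cite{cgz}, and skipping repeated contexts appears in \cite{hu}. Watermarks on groups of tokens appear in \cite{watermax,ttmark}, and an exponential race between blocks is an instance of the Poisson functional representation \cite{sfrl}. The counting argument in Lemma~\ref{lem:success} is Pliss's \cite{pliss}.

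\section{A Statistical Framework for Edited Text}\label{sec:frame}

Throughout, $q\ge2$, $0<\eps\le1$ and $0<h\le\log q$ are fixed while $n\to\infty$. Logarithms are natural.

\subsection{Working Hypotheses}

A watermark consists of a random key $\xi$, a generator that may call the model and toss private coins, and a detector $\psi(y,\xi)\in\{0,1\}$. Neither the law of $\xi$ nor $\psi$ depends on the model. A call returns the NTP distribution at one prefix. The watermark is unbiased if its output $x$ has law $P$ for every model. It is \emph{one-pass} if it alternates between calling the model at $x_{<t}$ and emitting $x_t$.

Fix a set of allowed operations among insertion, deletion and substitution. Let $d(x,y)$ be the least number of operations in an alignment of $x$ with $y$ that uses only allowed ones, with $d(x,y)=\infty$ if there is none. An editor returns a string $y$ with $d(x,y)\le\eps n$. Hence $|y|\le2n$, and our detectors return $0$ on longer strings.

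\begin{hypo}[Ideal key]
The key contains a table $(E_\iota)$ of independent standard exponential variables, indexed by addresses $\iota$. Human text is independent of the key.
\end{hypo}

\begin{hypo}[Secrecy of the key]\label{hyp:secret}
The editor may know the scheme, the model and $x$, and has unlimited computing power. Given $x$, its output $y$ is independent of $\xi$.
\end{hypo}

An editor who is exempt from Working Hypothesis~\ref{hyp:secret} is called \emph{informed}.

\subsection{Pivotal Statistics}

Under the null, entries at distinct addresses chosen from the text alone are independent standard exponentials, whatever the text is. Under the alternative, we need the law of the whole table given $x$. Lemmas and propositions in this section are proved in Appendix~\ref{app:frame}.

\begin{lem}\label{lem:post}
Suppose that the generator works in rounds. In each round, $p$ is the model's conditional law of the next block $w$ of a prescribed length. The generator either samples from $p$ with private coins or outputs $\arg\min_wE_{\iota(w)}/p_w$. Assume that this choice and the addresses are determined by the model and the text so far, and that no address is used twice.

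Then $x$ has law $P$. Given $x$, the entries of a round with output $w^*$ can be represented as
\[
E_{\iota(w)}=p_wT+\one_{\{w\ne w^*\}}T_w,
\]
where the variables $T,T_w$ of all rounds and the unused entries are independent standard exponentials.
\end{lem}

In particular,
\begin{equation}\label{eq:mean}
\E\bigl[1-E_{\iota(w)}\mid x\bigr]=\one_{\{w=w^*\}}-p_w .
\end{equation}

\subsection{Class-Dependent Errors}

We take the worst case over all models and editors, and ask for detection only on texts of high surprisal, as in \cite{cgz}. The Type I and Type II errors are
\[
\alpha_n=\sup_y\PP\bigl(\psi(y,\xi)=1\bigr),\qquad
\beta_n=\sup_{\text{model, editor}}\PP\bigl(S(x)\ge hn,\ \psi(y,\xi)=0\bigr).
\]
Let $B_n(y)=\{x\in\W^n:d(x,y)\le\eps n\}$ and $V_n=\max_y\log|B_n(y)|$. Alignments can be concatenated, so $V_{m+n}\ge V_m+V_n$. By Fekete's lemma,
\[
v=v(\eps):=\lim_{n\to\infty}V_n/n=\sup_nV_n/n .
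\]

\begin{thm}\label{thm:lower}
If $h<v(\eps)$, then $\alpha_n+\beta_n\ge1$ for all large $n$ and every unbiased watermark.
\end{thm}

\begin{proof}
Let $y^\star$ attain $V_n$, and let $P$ be uniform on $B_n(y^\star)$. For large $n$, every output has surprisal $V_n\ge hn$. The editor may always return $y^\star$, so $\beta_n\ge\PP(\psi(y^\star,\xi)=0)\ge1-\alpha_n$.
\end{proof}

\begin{prop}\label{prop:volume}
Let $\eps\le1-1/q$ and $H_q(\eps)=\eps\log\frac{q-1}{\eps}+(1-\eps)\log\frac1{1-\eps}$. For deletions alone, or substitutions alone, $v(\eps)=H_q(\eps)$. When all three operations are allowed,
\[
H_q(\eps)\le v(\eps)\le\eps\log(4eq/\eps).
\]
\end{prop}

The next result connects surprisal to the class $\mathcal P_\Delta=\{p:\max_wp_w\le1-\Delta\}$ of \cite{li}, where $0<\Delta\le1-1/q$. Let $p^\star_\Delta$ be the distribution with $\lfloor1/(1-\Delta)\rfloor$ entries equal to $1-\Delta$ and any remaining mass on one further entry.

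\begin{prop}\label{prop:delta}
Suppose that all NTP distributions lie in $\mathcal P_\Delta$ and that $h$ is less than the Shannon entropy of $p^\star_\Delta$. Then $\PP(S(x)<hn)\le e^{-cn}$ for some $c=c(\Delta,h)>0$.
\end{prop}

\paragraph*{Localizing entropy and edits} Both constructions cut $x$ into $N=\lfloor n/\ell\rfloor$ \emph{cells} $x^{(1)},\dots,x^{(N)}$ of length $\ell$, followed by a remainder. For $u\in\W^\ell$ and any string $z$, define the rank
\[
\rho(u\mid z)=\bigl|\{u'\in\W^\ell:d(u',z)\le d(u,z)\}\bigr|\in[1,q^\ell].
\]

\begin{lem}\label{lem:rank}
For every $z$, we have $\sum_u1/\rho(u\mid z)\le1+\ell\log q$. If $d(x,y)\le\eps n$, then $y=z_1\cdots z_{N+1}$ for some possibly empty strings $z_j$ such that
\[
\sum_{j=1}^ND_j\le nv,\qquad\text{where }D_j=\log\rho(x^{(j)}\mid z_j).
\]
\end{lem}

\begin{lem}\label{lem:cap}
Let $x$ have law $P$, and cut its first $n'$ tokens into blocks of length $m$, where $m$ divides $n'$. Let $S_i$ be the surprisal of block $i$ given its past, and put $\bar S_i=\min\{S_i,m\log q\}$. For $t>0$, with probability at least $1-e^{-t}$,
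\[
\sum_i\bar S_i\ge S(x)-2n/m-(n-n')\log q-2t .
\]
\end{lem}

\section{Application to Watermarks with Lookahead}\label{sec:look}

\subsection{Main Results}

For an integer $b\ge1$, let
\[
\omega_b=\frac{2+\log(2+2b\log q)}{b}.
\]
Assume $h>v+\omega_b$ and put $\eta=(h-v-\omega_b)/7$. Let the cell length $\ell$ be the least multiple of $b$ with $\eta\ell\ge3\log n$. Fix an integer $1\le k\le N$.

\paragraph*{Generator} The key contains a uniformly random set $J$ of $k$ cells, independent of the table. Each cell $j\in J$ is generated in $\ell/b$ blocks. Its $i$th block is
\[
\arg\min_{w\in\W^b}\ E_{j,i,w}/P(w\mid\text{text so far}).
\]
All other tokens are sampled with private coins.

\paragraph*{Detector} We use the score function
\[
g(E)=\frac{\min\{(1-e^{-E})^{-1},\,q^b\}}{1+b\log q}.
\]
It has mean $1$ under the null, because $1-e^{-E}$ is uniform on $(0,1)$. For $u\in\W^\ell$ with blocks $u_{[1]},\dots,u_{[\ell/b]}$, define
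\[
Q_y(u)=\frac1{n^3}\sum_{0\le i\le i'\le|y|}\frac1{\rho(u\mid y_{i+1:i'})},\qquad
M_j=\sum_{u\in\W^\ell}Q_y(u)\prod_{i=1}^{\ell/b}g(E_{j,i,u_{[i]}}).
\]
The detector returns $1$ if $\prod_{j\in J}M_j\ge e^{\eta k\ell}$.

\begin{thm}\label{thm:look}
Let $h>v(\eps)+\omega_b$. There are constants $c,C>0$ such that the following hold for all large $n$ and all $1\le k\le N$.
\begin{itemize}
\item[(a)] The watermark is unbiased, makes at most $n+Ck\log n$ model calls, and has a polynomial-time detector. It satisfies $\alpha_n\le n^{-3k}$ and $\beta_n\le3e^{-ck}$.
\item[(b)] If $k=N$, it makes $O(n)$ calls and both errors are at most $2e^{-cn}$, even against informed editors.
\end{itemize}
\end{thm}

Since $\omega_b\to0$, taking $b$ large and $k=\lfloor\sqrt n\rfloor$ matches Theorem~\ref{thm:lower}.

\begin{cor}[Entropy threshold]\label{cor:main}
If $h>v(\eps)$, some unbiased watermark with $n+o(n)$ model calls has $\alpha_n+\beta_n\to0$. If $h<v(\eps)$, no unbiased watermark has this property, however many calls it makes.
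\end{cor}

\begin{rem}
By Proposition~\ref{prop:volume}, the critical rate of deletions, or of general edits, is asymptotic to $h/\log(1/h)$ as $h\to0$. For $q=2$ and models in $\mathcal P_\Delta$, Proposition~\ref{prop:delta} shows that every deletion rate below $\Delta$ is tolerable. The baby attack is therefore optimal.
\end{rem}

\begin{rem}
For $b=1$ the generator is one-pass and $\omega_1=\log\log q+O(1)$. If $h=a\log q$ for a fixed $a\in(0,1)$, the critical edit rate for one-pass watermarks thus tends to $a$ as $q\to\infty$. This choice gives nothing at low entropy, which is the subject of Section~\ref{sec:one}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:look}}

Lemma~\ref{lem:post}, applied given $J$, shows that $x$ has law $P$ and is independent of $J$. Each marked block needs at most $q^b$ calls, and $q^\ell=n^{O(1)}$. This proves the claims about cost.

For a fixed $y$, Lemma~\ref{lem:rank} gives $\sum_uQ_y(u)\le(2n+1)^2(1+\ell\log q)/n^3\le1$ for large $n$. Given $J$, the variables $M_j$ are independent and have mean at most $1$. Markov's inequality gives $\alpha_n\le e^{-\eta k\ell}\le n^{-3k}$.

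For the Type II error, let $\bar S_{j,i}$ be the surprisal of block $i$ of cell $j$, capped at $b\log q$. Take $D_j$ from Lemma~\ref{lem:rank}, with the pieces $z_j$ chosen as a function of $(x,y)$. Put
\[
G_j=\sum_i\bar S_{j,i}-D_j\in[-\ell\log q,\ \ell\log q].
\]
Apply Lemma~\ref{lem:cap} with $m=b$, $n'=N\ell$ and $t=\eta n$. For large $n$, outside an event of probability $e^{-\eta n}$, the condition $S(x)\ge hn$ implies
\[
\sum_{j=1}^NG_j\ge n(h-v-2/b-3\eta)\ge N\ell\,(h-v-2/b-3\eta).
\]
Under Working Hypothesis~\ref{hyp:secret}, $J$ is independent of $(x,y)$. Hoeffding's inequality holds for sampling without replacement \cite{hoeffding}. Outside a further event of probability $\exp(-k\eta^2/(2\log^2q))$, it gives
\begin{equation}\label{eq:sample}
\sum_{j\in J}G_j\ge k\ell\,(h-v-2/b-4\eta).
\end{equation}
If $k=N$, no sampling is involved and \eqref{eq:sample} holds for every editor.

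By Lemma~\ref{lem:post}, the entry of a selected block with surprisal $S_{j,i}$ is $E=e^{-S_{j,i}}T_{j,i}$, where the $T_{j,i}$ are independent standard exponentials. Since $1-e^{-E}\le E$,
\[
\log g(E)\ge\bar S_{j,i}-\log\max\{1,T_{j,i}\}-\log(1+b\log q).
\]
Also $\log Q_y(x^{(j)})\ge-D_j-3\log n\ge-D_j-\eta\ell$. Keeping only the term $u=x^{(j)}$ in $M_j$, we obtain
\begin{equation}\label{eq:Mj}
\log M_j\ge G_j-\eta\ell-\frac\ell b\log(1+b\log q)-\sum_i\log\max\{1,T_{j,i}\}.
\end{equation}
We have $\E\max\{1,T\}\le2$. By Markov's inequality, the last sum in \eqref{eq:Mj}, added over $j\in J$, is at most $(k\ell/b)\log2+\eta k\ell$ except with probability $e^{-\eta k\ell}$. Combining this with \eqref{eq:sample} gives
\[
\sum_{j\in J}\log M_j\ge k\ell\,(h-v-\omega_b-6\eta)=\eta k\ell,
\]
so the detector returns $1$. Adding the exceptional probabilities proves (a). Omitting the sampling term and using $N\ell\ge n/2$ proves (b). \qed

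\section{Application to One-Pass Watermarks}\label{sec:one}

\subsection{Main Results}

\begin{thm}\label{thm:one}
Let $h>2v(\eps)$. There is a one-pass unbiased watermark with a polynomial-time detector such that, for some $c>0$ and all large $n$,
\[
\alpha_n\le\exp(-n^c)\qquad\text{and}\qquad\beta_n\le\exp(-n^c).
\]
\end{thm}

\begin{rem}
By Theorem~\ref{thm:lower}, the entropy requirement is within a factor of two of optimal for every $q$ and $\eps$. As $h\to0$, the scheme tolerates the edit rate $(1/2-o(1))\,h/\log(1/h)$.
\end{rem}

\paragraph*{Technical challenge} The evidence is now too weak to pay for a search over alignments. We therefore address the table by the preceding text and add up the pivots of all plausible originals. Wrong candidates add noise. By \eqref{eq:mean} they can also have negative means, which the editor and the model may exploit. To limit this, the generator writes a rounded surprisal into each address. The detector sums over all values of this label, so its weight at the true address can depend on the model. We choose the weight to be a truncated likelihood ratio, which can rise a great deal but can fall only by its small initial value.

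\paragraph*{Parameters} Choose $\kappa>2$ with $h>\kappa v$, and then $\gamma>0$ with $\kappa(1-2\gamma)>2+2\gamma$. Define the constants
\[
\theta=\frac{h-\kappa v}{4\log q}\le\frac14,\qquad K=\Bigl\lceil\frac{1+2/\gamma}{\theta}\Bigr\rceil,
\]
and set
\[
\ell=\Bigl\lceil\frac{\gamma\log n}{\log q}\Bigr\rceil,\qquad
\Lambda=\ell\log q,\qquad
L=\Bigl\lceil\frac{16(K+1)}{\theta}\Bigr\rceil\ell,\qquad
A=n^{\theta\gamma/2},\qquad
\bar a=\lceil\ell\Lambda\rceil .
\]
Note that $\gamma\log n\le\Lambda\le\gamma\log n+\log q$. Let $\bar S_j$ be the surprisal of cell $j$ given its past, capped at $\Lambda$.

\paragraph*{Generator} The \emph{seed} $\sigma_j$ of cell $j$ is the string formed by the $k$ cells just before it, where $k\le K$ is the least integer with
\[
\bar S_{j-k}+\dots+\bar S_{j-1}\ge2\log n .
\]
If there is no such $k$, the cell has no seed. A cell is \emph{active} if it has a seed that differs from all earlier seeds. Inactive cells and the remainder are sampled with private coins.

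In an active cell, put $a_j(\varnothing)=0$. Suppose that the part $u$ of the cell has been written and that the current NTP distribution is $P_t$. The generator computes the labels
\[
a_j(uw)=\min\bigl\{\bar a,\ a_j(u)+\lfloor\ell\log(1/P_t(w))\rfloor\bigr\},\qquad w\in\W,
\]
with label $\bar a$ if $P_t(w)=0$. It then emits
\[
x_t=\arg\min_{w\in\W}\ E_{\sigma_j,\,uw,\,a_j(uw)}\big/P_t(w).
\]
This is one-pass. Distinct active cells have distinct seeds, and distinct steps within a cell have distinct lengths $|uw|$. No address is repeated, so the watermark is unbiased by Lemma~\ref{lem:post}.

\paragraph*{Detector} For $0\le i\le|y|$, let the \emph{list} $\Lc_i$ consist of all strings $u_1\cdots u_k$, with $1\le k\le K$ and $u_l\in\W^\ell$, that have the following property. The prefix $y_{1:i}$ ends in $z_1\cdots z_k$ for some strings $z_l$ of length at most $L$ with
\[
\prod_{l=1}^k\rho(u_l\mid z_l)\le n^{1-2\gamma}.
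\]
Next define a measure on $\W^\ell$ by
\[
Q_i(u)=\frac1{(L+1)(1+\Lambda)}\sum_{l=0}^{\min\{L,\,|y|-i\}}\frac1{\rho(u\mid y_{i+1:i+l})}.
\]
Its mass is at most $1$ by Lemma~\ref{lem:rank}. For $|u|<\ell$, let $Q_i(u)$ be the total mass of the extensions of $u$. The weights are
\[
\varphi(\sigma,u,a)=\min\Bigl\{1,\ \frac{e^{a/\ell}}{A}\sum_{i:\,\sigma\in\Lc_i}Q_i(u)\Bigr\}.
\]
The detector returns $1$ if
\[
Z:=\sum_{\sigma,u,a}\varphi(\sigma,u,a)\,(1-E_{\sigma,u,a})\ \ge\ \tau:=\frac n{\log^2n}.
\]
Here $\sigma$ ranges over strings of at most $K$ cells, $1\le|u|\le\ell$ and $0\le a\le\bar a$. All these strings have length $O(\log n)$, so the table size and the running time are polynomial in $n$.

\subsection{Proof of Theorem~\ref{thm:one}}

The proof uses four lemmas, and $n$ is large throughout. The first gives a lower bound on the mean of $Z$ that holds for every model and editor. For an active cell $j$ and each $u$ whose label has been computed, write $F_j(u)=\varphi(\sigma_j,u,a_j(u))$.

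\begin{lem}[Supermartingale Lemma]\label{lem:super}
Under Working Hypothesis~\ref{hyp:secret},
\[
\E[Z\mid x,y]\ \ge\ \sum_{j\text{ active}}F_j(x^{(j)})-\frac1A\sum_{i=0}^{|y|}\bigl|\{j\text{ active}:\sigma_j\in\Lc_i\}\bigr| .
\]
\end{lem}

\begin{proof}
The weights depend only on $y$, and the table has the same law given $(x,y)$ as given $x$. Unused entries contribute zero to the mean. By \eqref{eq:mean}, a step of cell $j$ that starts from $u$ contributes
\[
F_j(ux_t)-\sum_wP_t(w)F_j(uw).
\]
The labels satisfy $P_t(w)\,e^{a_j(uw)/\ell}\le e^{a_j(u)/\ell}$, and $\sum_wQ_i(uw)=Q_i(u)$. Since $\min\{1,\cdot\}$ is concave and non-decreasing, it follows that $\sum_wP_t(w)F_j(uw)\le F_j(u)$.

The contributions of cell $j$ therefore add up to at least $F_j(x^{(j)})-F_j(\varnothing)$. Finally, $F_j(\varnothing)\le|\{i:\sigma_j\in\Lc_i\}|/A$. Summing over $j$ proves the lemma.
\end{proof}

The next two lemmas bound the noise and the negative term. They are proved in Appendix~\ref{app:one}.

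\begin{lem}\label{lem:size}
For every $y$ with $|y|\le2n$, each list has at most $n$ elements, and
\[
\sum_{\sigma,u,a}\varphi(\sigma,u,a)^2\le V:=n^{2-\gamma/2}.
\]
\end{lem}

\begin{lem}\label{lem:rare}
Let $s=\lceil\sqrt A\rceil$. For every model, the following hold with probability at least $1-n^{O(1)}e^{-s}$.
\begin{itemize}
\item[(a)] At most $K^2s$ cells have a seed but are inactive.
\item[(b)] For all $y$ and $i$ simultaneously, at most $K^2s$ cells have their seed in $\Lc_i$.
\end{itemize}
\end{lem}

The last lemma is deterministic. It shows that the editor cannot defeat all the cells, however unevenly the entropy and the edits are spread.

\begin{lem}\label{lem:success}
Suppose that $d(x,y)\le\eps n$, that $\sum_j\bar S_j\ge(h-2\theta\log q)n$, and that part (a) of Lemma~\ref{lem:rare} holds. Then at least $\theta N/2$ active cells have $F_j(x^{(j)})=1$.
\end{lem}

\begin{proof}
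Take $z_j$ and $D_j$ from Lemma~\ref{lem:rank}, and put $G_j=\bar S_j-\kappa D_j\le\Lambda$. By the definition of $\theta$,
\[
\sum_{j=1}^NG_j\ge2\theta n\log q\ge2\theta\Lambda N .
\]
Call $j$ \emph{favorable} if
\begin{equation}\label{eq:fav}
G_{j-k}+\dots+G_j\ge(k+1)\theta\Lambda\qquad\text{for all }0\le k<j .
\end{equation}
The running maximum of the partial sums $\sum_{l\le j}(G_l-\theta\Lambda)$ starts at $0$ and ends at $\theta\Lambda N$ or above. It increases only at favorable indices, and by at most $\Lambda$ each time. Hence at least $\theta N$ indices are favorable.

At most $2n/L$ of the pieces $z_j$ are longer than $L$. Discard the indices $j\le K$, and those for which one of $z_{j-K},\dots,z_j$ is longer than $L$. This removes at most
\[
K+2n(K+1)/L\le K+\theta N/4
\]
indices. Let $j$ be a remaining favorable index, and let $i=|z_1\cdots z_{j-1}|$.

First, $j$ has a seed. Indeed, \eqref{eq:fav} with $k=K$ gives
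\[
\bar S_{j-K}+\dots+\bar S_{j-1}\ge\bigl((K+1)\theta-1\bigr)\Lambda\ge2\Lambda/\gamma\ge2\log n .
\]

Second, this seed belongs to $\Lc_i$. If it has $k$ cells, the minimality of $k$ shows that its capped surprisal is less than $2\log n+\Lambda$. By \eqref{eq:fav} and the choice of $\gamma$,
\[
\kappa\sum_{l=j-k}^{j-1}D_l\ \le\ \sum_{l=j-k}^{j}\bar S_l\ <\ 2\log n+2\Lambda\ \le\ \kappa(1-2\gamma)\log n .
\]
The pieces $z_{j-k},\dots,z_{j-1}$ therefore witness that $\sigma_j\in\Lc_i$.

Third, suppose that $j$ is active. Rounding loses less than $1$ at each of the $\ell$ steps, so $a_j(x^{(j)})\ge\ell(\bar S_j-1)$. By \eqref{eq:fav} with $k=0$, we have $\bar S_j-D_j\ge G_j\ge\theta\gamma\log n$. Keeping only the term of $Q_i$ that corresponds to $z_j$, we get
\[
e^{a_j(x^{(j)})/\ell}\,Q_i(x^{(j)})\ \ge\ \frac{e^{\bar S_j-1-D_j}}{(L+1)(1+\Lambda)}\ \ge\ n^{\theta\gamma-o(1)}\ \ge\ A .
\]
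Thus $F_j(x^{(j)})=1$. The number of such cells is at least $3\theta N/4-K-K^2s\ge\theta N/2$.
\end{proof}

We now combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For a standard exponential $T$ and $|r|\le1/2$, we have $\E e^{r(1-T)}=e^r/(1+r)\le e^{r^2}$. Let $T_\nu$ be independent copies of $T$, and let $c_\nu\in[0,1]$ satisfy $\sum_\nu c_\nu^2\le V'$ for some $V'\ge\tau$. Chernoff's bound with $|r|=\tau/(2V')$ gives, for either sign,
\begin{equation}\label{eq:tail}
\PP\Bigl(\pm\sum_\nu c_\nu(1-T_\nu)\ge\tau\Bigr)\le e^{-\tau^2/(4V')}.
\end{equation}
For a fixed $y$, the statistic $Z$ has this form. Lemma~\ref{lem:size} gives
\[
\alpha_n\le\exp\bigl(-n^{\gamma/2}/(4\log^4n)\bigr).
\]

For the Type II error, apply Lemma~\ref{lem:cap} with $m=\ell$ and $t=\theta n\log q/2$. Except with probability $e^{-t}$, the condition $S(x)\ge hn$ implies $\sum_j\bar S_j\ge(h-2\theta\log q)n$. Suppose that this inequality and both parts of Lemma~\ref{lem:rare} hold. These are conditions on $x$ alone. By Lemmas~\ref{lem:super} and~\ref{lem:success},
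\[
\E[Z\mid x,y]\ \ge\ \frac{\theta N}2-\frac{(2n+1)K^2s}{A}\ \ge\ 2\tau,
\]
because $N$ has order $n/\log n$ and $s/A=O(n^{-\theta\gamma/4})$.

By Lemma~\ref{lem:post}, the conditional law of $Z-\E[Z\mid x,y]$ is that of a sum as in \eqref{eq:tail}. Its coefficients are some of the weights $\varphi$, together with one average $\sum_wP_t(w)F_j(uw)$ for each active step. The square of such an average is at most $\sum_wF_j(uw)^2$. Since addresses are not repeated, we may take $V'=2V$. Therefore
\[
\beta_n\le e^{-t}+n^{O(1)}e^{-s}+e^{-\tau^2/(8V)}.
\]
Both errors are at most $\exp(-n^c)$ for $c=\theta\gamma/5$ and large $n$.
\end{proof}

\section{Discussion}

The entropy that an unbiased watermark needs against worst-case edits is exactly the growth rate of the largest edit ball. A vanishing proportion of extra model calls suffices to reach it. Without extra calls, the threshold lies between $v(\eps)$ and $2v(\eps)$, and we have not determined it. The factor $2$ comes from two competing needs. A list must have fewer than $n$ members to keep the noise small. It must also capture few of the roughly $n$ true seeds, which calls for seeds of probability about $n^{-2}$.

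Our results are asymptotic and we report no experiments. The constants and the exponents of the running times are large, so practical versions would need further ideas. Each key also protects one text. Using $m$ independent keys for $m$ texts preserves their joint law, at the cost of a factor $m$ in the Type I error and the detection time. It remains open whether the same threshold can be reached by a cryptographically undetectable watermark with an efficient detector.

\appendix
\begin{center}{\Large Supplementary Material}\end{center}

\section{Proofs for the General Framework}\label{app:frame}

\begin{proof}[Proof of Lemma~\ref{lem:post}]
Consider one round with fresh entries. For $p_w>0$, the ratios $E_{\iota(w)}/p_w$ are independent exponentials with rates $p_w$. Their minimum $T$ is standard exponential and independent of the minimizer, which has law $p$. By lack of memory, the other ratios exceed $T$ by independent exponentials with rates $p_w$. Multiplying by $p_w$ gives the stated representation. Entries with $p_w=0$ play no role and satisfy it trivially.

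Now fix a string $x^\circ$ with $P(x^\circ)>0$. It determines the addresses of all rounds. The event $\{x=x^\circ\}$ is an intersection of one event per round, and these events depend on disjoint sets of entries or coins. Its probability is therefore $P(x^\circ)$, and conditioning on it acts on each set separately.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
A Hamming ball of integer radius $r$ in $\W^n$ has $\sum_{i\le r}\binom ni(q-1)^i$ elements. Every string of length $n-r$ has the same number of supersequences of length $n$ \cite{cs}. For $r=\lfloor\eps n\rfloor$ and $\eps\le1-1/q$, this sum is $e^{nH_q(\eps)+o(n)}$. This proves the equalities and the lower bound.

An alignment of cost at most $\eps n$ has at most $2n$ columns. Given $y$, we can recover $x$ from the positions of the non-matching columns and one of $2q$ labels for each: $q-1$ for a substitution, $q$ for a deletion and one for an insertion. Hence
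\[
|B_n(y)|\le\sum_{i\le\eps n}\binom{2n}{i}(2q)^i\le(4eq/\eps)^{\eps n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
The extreme points of $\mathcal P_\Delta$ are the permutations of $p^\star_\Delta$ \cite[Lemma 3.4]{li}. For $r>0$, the function $f_r(p)=\sum_wp_w^{1+r}$ is convex and symmetric, so $p^\star_\Delta$ maximizes it over $\mathcal P_\Delta$. Conditioning token by token gives
\[
\PP(S(x)<hn)\le e^{rhn}\,\E e^{-rS(x)}\le\bigl(e^{rh}f_r(p^\star_\Delta)\bigr)^n .
\]
The base equals $1$ at $r=0$. Its derivative there is $h$ minus the entropy of $p^\star_\Delta$, which is negative. A small $r$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Order $\W^\ell$ by distance to $z$. The $i$th string has rank at least $i$, so the sum of reciprocals is at most $1+\log q^\ell$.

Next, cut an optimal alignment of $x$ with $y$ at the cell boundaries. This gives pieces $z_1,\dots,z_{N+1}$ whose distances from the cells and the remainder add up to at most $\eps n$. Keep the remainder, and replace each cell $x^{(j)}$ by any $u_j\in\W^\ell$ with $d(u_j,z_j)\le d(x^{(j)},z_j)$. The result lies in $B_n(y)$, and distinct choices give distinct strings. Thus $\prod_j\rho(x^{(j)}\mid z_j)\le|B_n(y)|\le e^{nv}$.
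\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
By the Cauchy--Schwarz inequality, every distribution $p$ on $\W^m$ satisfies $\sum_u\sqrt{p_u}\le q^{m/2}$. Hence
\[
\E\bigl[e^{(S_i-\bar S_i)/2}\mid\text{past}\bigr]\le1+q^{-m/2}\sum_u\sqrt{P(u\mid\text{past})}\le2 .
\]
Likewise, the surprisal $S'$ of the last $n-n'$ tokens satisfies $\E[e^{S'/2}\mid\text{past}]\le q^{(n-n')/2}$. Therefore
\[
\E\exp\Bigl(\tfrac12\Bigl[S(x)-\sum_i\bar S_i\Bigr]\Bigr)\le2^{n/m}q^{(n-n')/2},
\]
and Markov's inequality completes the proof.
\end{proof}

\section{Proofs for One-Pass Watermarks}\label{app:one}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
For given $i$ and $k$, there are at most $(L+1)^k$ choices of $z_1,\dots,z_k$. For each choice, Lemma~\ref{lem:rank} bounds the number of admissible strings by
\[
n^{1-2\gamma}\sum_{u_1,\dots,u_k}\ \prod_{l=1}^k\frac1{\rho(u_l\mid z_l)}\le n^{1-2\gamma}(1+\Lambda)^k .
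\]
Since $K$ is a constant and $L,\Lambda=O(\log n)$, we get $|\Lc_i|\le n^{1-2\gamma+o(1)}\le n$.

For each length of $u$, the values $Q_i(u)$ add up to at most $1$. Using $\varphi^2\le\varphi$ and $A\ge1$, we conclude that
\[
\sum_{\sigma,u,a}\varphi(\sigma,u,a)^2\le(\bar a+1)\,e^{\Lambda+1}\,\ell\sum_{i=0}^{|y|}|\Lc_i|\le n^{2-\gamma+o(1)}\le V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
For each $j$ and each $k\le K$, suppose that $\mathcal S_{j,k}$ is a set of at most $n$ strings of $k$ cells, determined by the cells before $j$. Call $(j,k)$ a \emph{hit} if $x^{(j)}\cdots x^{(j+k-1)}$ lies in $\mathcal S_{j,k}$ and has surprisal at least $2\log n$ given its past. A hit has conditional probability at most $n\cdot n^{-2}=1/n$.

Fix $k$ and a residue class of $j$ modulo $k$. The corresponding stretches of text are disjoint, so this class has $s$ or more hits with probability at most
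\[
\binom Ns n^{-s}\le\ell^{-s}\le e^{-s}.
\]
There are at most $K^2$ classes. Except with probability $K^2e^{-s}$, there are thus at most $K^2s$ hits. Every seed has surprisal at least $2\log n$, and the seeds of distinct cells correspond to distinct pairs $(j,k)$.

For (a), suppose that a seed of $k$ cells starts at cell $j$ and equals an earlier seed that starts at cell $j'<j$. Then $x^{(j+l)}=x^{(j'+l)}$ for $0\le l<k$. These equations determine the seed recursively from $j'$ and the cells before $j$, even if the two occurrences overlap. Let $\mathcal S_{j,k}$ consist of these at most $N$ candidates. Every repeated seed is then a hit.

For (b), note that $\Lc_i$ depends only on the last $\min\{i,KL\}$ tokens of $y_{1:i}$. As $y$ and $i$ vary, there are therefore at most $q^{KL+1}=n^{O(1)}$ possible lists. Each has at most $n$ elements by Lemma~\ref{lem:size}. For a fixed list, let $\mathcal S_{j,k}$ be the set of its members with $k$ cells. Every seed in the list is a hit, and a union bound over the lists completes the proof.
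\end{proof}

\end{document}
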